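\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[numbers,compress]{natbib}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Integral representation of the scalar propagators on spatially flat FLRW universes: existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact integral representation, free of step functions and with the flat-space denominator, is derived for the scalar propagators on a class of FLRW universes that includes power-law inflation, for any mass and coupling. Conversely, on any spatially flat FLRW universe at most one Feynman propagator has a representation with this denominator, and it can exist only if the modes are meromorphic in complex conformal time. For an analytic inflationary past this condition is also sufficient. As applications, an earlier de Sitter formula is corrected and the second-order Compton amplitude is factorized.

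Pacs: 04.62.+v
\end{abstract}

\newpage

\section{Introduction}

Quantum scalar fields on spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetimes enter most models of the early universe \cite{BD}. Their perturbation theory is difficult beyond the first order, because the step functions of the Feynman propagator nest the time integrals of adjacent vertices. In Minkowski spacetime one Fourier integral separates the two times and leaves the time ordering to the $i\epsilon$ in a denominator.

Cot\u aescu and Cot\u aescu Jr. \cite{CC} proposed an analogue of this integral for a heavy, minimally coupled field on the de Sitter expanding universe, in which the mode functions carry an off-shell momentum. Several exact de Sitter representations have appeared since. Melville and Pimentel \cite{MP} and Werth \cite{Werth} integrate over the index of the Bessel functions, and Ref.~\cite{Werth} points out that a branch cut obstructs the usual contour argument in the momentum plane. This approach was developed into a de Sitter momentum space in Ref.~\cite{KLF}, which asks how far it survives when the isometries are broken. Integrals over the momentum were obtained by Meltzer \cite{Mel} for the propagator of the wavefunction, and by Gr\"afe, Nowinski, Sachs and Venna \cite{GNSV} for the in-in propagators of general mass. All these formulas use the Bessel form of the modes. The Laplace method of Ref.~\cite{Lap} is more flexible, but it expands each of the two mode functions separately in plane waves. To our knowledge, it has not been determined which backgrounds and states allow a single integral with the Feynman denominator.

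Here we address this question without using de Sitter symmetry or solving the mode equation. We construct the representation on a large class of universes, including massive fields in power-law inflation, whose modes are in general not known in closed form. We then prove a converse, valid on every smooth spatially flat FLRW universe: the representation determines the propagator uniquely and forces the modes to be meromorphic in complex time. Together, these results give a necessary and sufficient condition for all universes with an analytic inflationary past, in the sense of condition (A) below. They also show that the formula of Ref.~\cite{CC} lacks a term.

Our tools come from potential scattering, whose Jost solutions were applied to inflation in Ref.~\cite{HHJ}. The rotation of integration rays is familiar from Yukawa-type potentials \cite{AR}. The converse uses Marchenko's transformation operator \cite{Mar} and a local comparison in the spirit of Simon \cite{Sim}. It is related to the analyticity of reflectionless potentials \cite{HMR,Kot}, but we assume neither a positive spectral measure nor a lower bound on its support.

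The second section introduces the field and its states. The third one gives the representation, and the fourth one its converse. The Compton effect is treated in the fifth section, followed by concluding remarks and two appendices.

\section{Massive scalar field}

We use the conformal chart, with $ds^2=a^2(dt_c^2-d{\bf x}\cdot d{\bf x})$, and the variable $\tau=-t_c$, which grows towards the past. The scale factor $a(\tau)$ is smooth and positive on an open interval $I$. A charged scalar field of mass $m$ and curvature coupling $\xi$ has the modes $(2\pi)^{-3/2}a^{-1}y(\tau)e^{i{\bf p}\cdot{\bf x}}$, where \cite{BD}
\begin{equation}\label{mode}
-y''+Vy=s^2y\,,\qquad V=(1-6\xi)\frac{a''}{a}-m^2a^2\,,
\end{equation}
with $s=p=|{\bf p}|$. We shall also need this equation for complex $s$. We write $W[y_1,y_2]=y_1y_2'-y_1'y_2$, and denote by $\tau_<$ and $\tau_>$ the smaller and the larger of $\tau,\tau'$.

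A state is specified by solutions $u_p$ with $W[u_p,u_p^*]=-i$ and by occupation numbers $n_p\ge0$, equal for particles and antiparticles. Both are taken continuous in $p>0$. This covers the homogeneous and isotropic vacua as well as mixed states. The Feynman propagator, $iD_F=\langle T[\phi(x)\phi^\dagger(x')]\rangle$, is
\begin{align}
D_F(x,x')&=\frac{1}{a(\tau)a(\tau')}\int\frac{d^3p}{(2\pi)^3}\,e^{i{\bf p}\cdot({\bf x}-{\bf x}')}\Delta(p;\tau,\tau')\,,\label{DF}\\
i\Delta(p;\tau,\tau')&=u_p(\tau_<)u_p(\tau_>)^*+2n_p\Re\left[u_p(\tau)u_p(\tau')^*\right].
\end{align}
All our statements concern the kernel $\Delta$ at $p>0$, so the infrared convergence of (\ref{DF}) plays no role.

Let $S(s^2;\tau,\tau')$ be the solution of Eq.~(\ref{mode}) with $S=0$ and $\partial_\tau S=1$ at $\tau=\tau'$. It is entire in $s^2$ and real for real $s^2$. The normalization of $u_p$ gives
\begin{equation}\label{split}
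\Delta(p;\tau,\tau')=-\tfrac12S(p^2;\tau_>,\tau_<)-iH(p;\tau,\tau')\,,
\end{equation}
where $H=(1+2n_p)\Re[u_p(\tau)u_p(\tau')^*]$. The function $H$ is real and symmetric, and it is a bisolution, that is, it solves Eq.~(\ref{mode}) in each time variable.

\section{Propagators}

We call a state \emph{admissible} if for every $\eta>0$ its kernel can be written as
\begin{equation}\label{adm}
\Delta(p;\tau,\tau')=\int\frac{\rho(d\lambda;\tau,\tau')}{\lambda-p^2+i0}\,,\qquad p>\eta\,,
\end{equation}
in the sense of distributions in $p$. Here $\rho$ is a complex measure, independent of $p$, carried by the real axis and the disc $|\lambda|\le\eta^2$. We require only that $\int|\rho(d\lambda;\tau,\tau')|/(1+|\lambda|)$ be locally bounded in $\tau,\tau'$. The small disc allows for a singularity at zero momentum. The Minkowski Fourier integral and the expression proposed in Ref.~\cite{CC} both have this form.

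Two conditions on the background will be used.
\begin{itemize}
\item[(A)] $I=(0,\infty)$, and $V$ extends holomorphically to a region $\Re z>0$, $|z|>R$, where $V(z)=O(|z|^{-1-\gamma})$ for some $\gamma>0$.
\item[(M)] For every complex $s$, all the solutions of Eq.~(\ref{mode}) extend to meromorphic functions on the strip $\Re z\in I$.
\end{itemize}
Condition (M) implies that $V=s^2+y''/y$ is meromorphic, with poles of trivial monodromy in the sense of Ref.~\cite{DG}. It holds automatically if $V$ is holomorphic on the strip. Under (A) there is a Jost solution, $f(s,\tau)\sim e^{is\tau}$ as $\tau\to\infty$, for $\Im s\ge0$, $s\ne0$. The Bunch-Davies vacuum has $u_p=f(p,\cdot)/\sqrt{2p}$ and $n_p=0$. Let $Q$ be the quadrant $\Re s\ge0$, $\Im s\le0$, $s\neq0$.

\medskip
\noindent{\bf Statement I.} \emph{Assume (A) and (M). Then $f$ continues analytically to the interior of $Q$ and continuously to $Q$. There is a real function $\sigma$ such that}
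\begin{equation}\label{sigma}
\Im f(-i\kappa,\tau)=-\pi\sigma(\kappa)f(i\kappa,\tau)\,,\qquad\kappa>0\,.
\end{equation}
\emph{The Bunch-Davies vacuum is admissible and, for $0<\eta<p$,}
\begin{align}
\Delta(p;\tau,\tau')={}&\int_{|s|>\eta}\frac{ds}{2\pi}\,\frac{f(s,\tau)f(-s,\tau')}{s^2-p^2+i0}
-\int_\eta^\infty d\kappa\,\sigma(\kappa)\frac{f(i\kappa,\tau)f(i\kappa,\tau')}{\kappa^2+p^2}\nonumber\\
&+\Re\int_{C_\eta}\frac{ds}{2\pi}\,\frac{f(s,\tau)f(-s,\tau')+f(-s,\tau)f(s,\tau')}{s^2-p^2}\,.\label{main}
\end{align}
\emph{The first integral runs over real $s$, and $C_\eta$ is the quarter circle from $-i\eta$ to $\eta$ in $Q$.}
\medskip

The two times are separated in every term. The second integral is a sum over evanescent modes, and the third one accounts for the threshold $s=0$.

We begin the proof with the continuation of $f$. By (A) and (M), $V$ has finitely many poles in each half-plane $\Re z\ge\delta>0$. Let $U$ be the set of points with $\Re z>0$ whose upward vertical ray meets no pole. This set is open and connected, and it contains all the positive real points except a discrete set. For $\Re s\ge0$, $s\ne0$, the Volterra equation (\ref{Volt}) on the upward rays defines a holomorphic solution of Eq.~(\ref{mode}) on $U$. By (M) it is the restriction of a solution that is meromorphic on the whole half-plane, and we denote the latter by $f(s,z)$. In the first quadrant of $s$ it agrees with the Jost solution, as shown in Appendix A. Its Cauchy data at any $\tau>R$ are holomorphic for $\Re s>0$ and continuous up to the imaginary axis. The same therefore holds at every $\tau>0$.

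Next, we have
\begin{equation}\label{fbound}
f(\pm s,\tau)=O\left(|e^{\pm is\tau}|\right),\qquad s\in Q\,,\quad|s|\ge1\,,
\end{equation}
locally uniformly in $\tau$. For the lower sign this is Eq.~(\ref{hb}) on the real ray. For the upper sign we apply Eq.~(\ref{hb}) on the upward ray from a real point $\tau_0\in U$ with $\tau_0<\tau$, and pass from $\tau_0$ to $\tau$ by Eq.~(\ref{Gr}).

The identity $W[f(s,\cdot),f(-s,\cdot)]=-2is$ holds for $s>0$ by the asymptotics at $\tau\to\infty$, and hence on $Q$ by analyticity. At $s=-i\kappa$ it reads
\begin{equation}\label{Wk}
W[f(-i\kappa,\cdot),f(i\kappa,\cdot)]=-2\kappa\,.
\end{equation}
Since $f(i\kappa,\cdot)$ is real, its Wronskian with $\Im f(-i\kappa,\cdot)$ vanishes. This proves Eq.~(\ref{sigma}).

Now consider the function
\begin{equation}
{\cal R}(\lambda)=\frac{f(s,\tau_<)f(-s,\tau_>)}{2is}\,,\qquad\lambda=s^2\,,\quad s\in Q\,,
\end{equation}
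on the lower half of the $\lambda$-plane, and set ${\cal R}(\lambda^*)={\cal R}(\lambda)^*$ on the upper half. We have ${\cal R}(p^2-i0)=\Delta(p;\tau,\tau')$, and Eq.~(\ref{fbound}) gives ${\cal R}=O(|\lambda|^{-1/2})$ at infinity. Cauchy's formula on the two half-planes, with the disc removed, yields
\begin{equation}\label{Cauchy}
\Delta=-\frac1\pi\int_{|\lambda|>\eta^2}d\lambda\,\frac{\Im{\cal R}(\lambda-i0)}{\lambda-p^2+i0}
-\frac{1}{2\pi i}\oint_{|\lambda|=\eta^2}d\lambda\,\frac{{\cal R}(\lambda)}{\lambda-p^2}\,,
\end{equation}
where the circle is counterclockwise. This has the form (\ref{adm}), with the required bound.

It remains to evaluate the three parts of Eq.~(\ref{Cauchy}). On the two real half-axes,
\begin{align}
\Im{\cal R}(s^2-i0)&=-\frac{1}{2s}\Re\left[f(s,\tau)f(-s,\tau')\right],\\
\Im{\cal R}(-\kappa^2-i0)&=-\frac{\pi\sigma(\kappa)}{2\kappa}f(i\kappa,\tau)f(i\kappa,\tau')\,.
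\end{align}
As $f(-s,\tau)=f(s,\tau)^*$ for real $s$, these give the first two terms of Eq.~(\ref{main}). On the lower semicircle we have ${\cal R}=-\frac12S-iH$, as in Eq.~(\ref{split}), with
\begin{equation}
4sH=f(s,\tau)f(-s,\tau')+f(-s,\tau)f(s,\tau')\,.
\end{equation}
The term $-\frac12S$ is the same entire function on both semicircles, so it integrates to zero. The term $-iH$ contributes $\pi^{-1}\int_{C_\eta}ds\,sH/(s^2-p^2)$, and the upper semicircle adds the complex conjugate. This is the last term of Eq.~(\ref{main}), and Statement I is proved.

The retarded and advanced kernels are obtained from $\Delta$ by adding $iu_p(\tau)^*u_p(\tau')$ and $iu_p(\tau)u_p(\tau')^*$, respectively. By the Sokhotski formula they are given by Eq.~(\ref{main}) with the first denominator replaced by $(s\pm i0)^2-p^2$, the other terms being unchanged.

The weight $\sigma$ is a Stokes multiplier, and it can be calculated from
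\begin{equation}\label{Born}
\sigma(\kappa)=-\frac{1}{4\pi i\kappa}\int_{x-i\infty}^{x+i\infty}dz\,e^{\kappa z}V(z)f(-i\kappa,z)\,,\qquad x>R\,.
\end{equation}
To see this, put $F(z)=f(-i\kappa,z)$ and $\tilde F(z)=F(z^*)^*$. Eqs.~(\ref{sigma}) and (\ref{Wk}) give $W[F,\tilde F]=-4\pi i\kappa\sigma$. The function $W[F,e^{\kappa z}]$ has the derivative $-e^{\kappa z}VF$. By Eq.~(\ref{hb}) it tends to $0$ at $x+i\infty$ and to $W[F,\tilde F]$ at $x-i\infty$. Integration gives Eq.~(\ref{Born}). Thus the iteration of Eq.~(\ref{Volt}) expresses $\sigma$ as a convergent series of integrals of $V$.

A large family of examples is
\begin{equation}\label{family}
\frac1{a(\tau)}=\sum_{j=1}^Nc_j\tau^{\beta_j}\,,\qquad c_j>0\,,\quad1\le\beta_1<\dots<\beta_N\le\beta_1+2\,.
\end{equation}
For $\Re z>0$ the arguments of the terms $c_jz^{\beta_j}$ lie in an interval shorter than $\pi$, so their sum has no zeros. Hence $V$ is holomorphic on the half-plane and $O(|z|^{-2})$ at infinity, and Eq.~(\ref{main}) holds for all $m$ and $\xi$. A single term with $\beta>1$ describes power-law inflation, $a\propto t^{\beta/(\beta-1)}$ in proper time. The choice $1/a=\omega\tau+c\tau^\beta$, with $1<\beta\le3$, describes power-law inflation relaxing to a de Sitter stage.

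On the de Sitter universe itself, $1/a=\omega\tau$, we have $V=(\mu^2-\frac14)/\tau^2$ with $\mu^2=\frac94-12\xi-m^2/\omega^2$. According to Appendix B,
\begin{equation}\label{fdS}
f(s,\tau)=\sqrt{\frac{-2is\tau}{\pi}}\,K_\mu(-is\tau)\,,\qquad\sigma=\frac{\cos\pi\mu}{\pi}\,.
\end{equation}
Eq.~(\ref{main}) holds for every real or imaginary $\mu$. For $|\Re\mu|<1$ the arc disappears as $\eta\to0$, leaving
\begin{align}
\Delta=\frac{\sqrt{\tau\tau'}}{\pi^2}\bigg[&\int_{-\infty}^\infty ds\,|s|\,\frac{K_\mu(-is\tau)K_\mu(is\tau')}{s^2-p^2+i0}\nonumber\\
&-2\cos\pi\mu\int_0^\infty d\kappa\,\kappa\,\frac{K_\mu(\kappa\tau)K_\mu(\kappa\tau')}{\kappa^2+p^2}\bigg].\label{dS}
\end{align}
This special case is an alternative to the representation of Ref.~\cite{GNSV}, which uses the functions $J_{\pm\mu}$ and also exhibits a term proportional to $\cos\pi\mu$.

For $\mu=i\nu$, the first line of Eq.~(\ref{dS}) is the formula of Ref.~\cite{CC}, with the poles at $s=\pm(p-i0)$ as in the argument given there. The second line carries the factor $\cosh\pi\nu$ and is strictly negative at $\tau=\tau'$. That formula is therefore incomplete for every real $\nu$. The reason is that its integrand has different continuations from $s>0$ and from $s<0$, which do not match on the imaginary axis. In Minkowski spacetime, where $\lambda=E^2-m^2$, the analogous part $\lambda<0$ is the contribution of the energies $|E|<m$.

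\section{Admissible states and backgrounds}

We now allow any interval $I$ and any smooth scale factor, with no assumption on the past or on analyticity.

\medskip
\noindent{\bf Statement II.} \emph{All admissible states have the same kernel $\Delta$.}

\medskip
\noindent{\bf Statement III.} \emph{If an admissible state exists, then (M) holds.}
\medskip

Combined with Statement I, they give the announced criterion: \emph{under condition (A), a state is admissible if and only if (M) holds and its propagator is the Bunch-Davies one.} In particular, no other de Sitter $\alpha$-vacuum has a representation (\ref{adm}). The proof has four steps.

\paragraph{Continuation in momentum.}
Eq.~(\ref{adm}) continues $\Delta$ holomorphically from $s=p$ to the interior of $Q$, since $\eta$ is arbitrary. For real $\lambda$ we have $|\lambda-s^2|\ge{\rm const}\,(1+|\lambda|)|\Im s^2|/(1+|s|^2)$. Taking $\eta=\frac12$, we obtain $\Delta=O(|s|^2/|\Im s|)$ for $\Re s\ge1$. This bound and the following ones are locally uniform in $\tau,\tau'$.

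The function $H=i(\Delta+\frac12S)$ has real boundary values. By the reflection principle, which is valid for distributional boundary values \cite{Hor}, it extends holomorphically to $\Re s>0$ with $H(s^*)=H(s)^*$. For $|\Im s|\le1$ the function $S$ is bounded, so $H=O(|s|^2/|\Im s|)$ there. On a circle $|s-s_0|=1$ with real $s_0\ge2$ we have $|(s-s_0)^2-1|=2|\Im s|$. The maximum principle, applied to $[(s-s_0)^2-1]H$, then gives $H=O(|s|^2)$ on the vertical diameter. Consequently
\begin{equation}\label{G}
G(s;\tau,\tau')\equiv-\tfrac12S(s^2;\tau_>,\tau_<)+iH(s;\tau,\tau')=\Delta(s^*;\tau,\tau')^*=O(|s|^2)
\end{equation}
on the whole quadrant $\Re s\ge2$, $\Im s\ge0$.

\paragraph{Local comparison and uniqueness.}
Choose any compact interval $J\subset I$, and shift $\tau$ so that $J=[-d,d]$. The solutions $\ell_\pm(\tau)=S(s^2;\tau,\mp d)/S(s^2;\pm d,\mp d)$ are defined except at the real Dirichlet eigenvalues $s^2$. Every bisolution $X$ satisfies
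\begin{equation}\label{interp}
X(\tau,\tau')=\sum_{\alpha,\alpha'=\pm}\ell_\alpha(\tau)\ell_{\alpha'}(\tau')X(\alpha d,\alpha'd)\,.
\end{equation}
For $X=H$ this identity continues from real to complex $s$, so $H$ remains a symmetric bisolution.

Let $\psi_\pm$ be the solutions with the same Cauchy data as $e^{\pm is\tau}$ at $\tau=\pm d$, and put $M_\pm=\psi_\pm'(0)/\psi_\pm(0)$. For large $|s|$ with $\Im s\ge0$, Appendix A gives
\begin{equation}\label{psi}
\psi_\pm(\tau)=e^{\pm is\tau}\left[1+O(|s|^{-1})\right],\qquad M_\pm=\pm is+O(|s|^{-1})\,.
\end{equation}
The Green function $G_J=\psi_-(\tau_<)\psi_+(\tau_>)/W[\psi_+,\psi_-]$ is therefore $O(|s|^{-1})$, and $X=G-G_J$ is a bisolution of size $O(|s|^2)$. If also $\Im s\ge1$, Eqs.~(\ref{Gr}) and (\ref{Sas}) show that $\ell_\pm$ and $\ell_\pm'/s$ are $O(e^{-(d-|\tau|)\Im s})$. Eq.~(\ref{interp}) then gives
\begin{equation}\label{small}
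|X|+|s|^{-1}|\partial_\tau X|=O\left(|s|^2e^{-(2d-|\tau|-|\tau'|)\Im s}\right)
\end{equation}
for $\Re s\ge2$, $\Im s\ge1$ and large $|s|$.

Suppose that two states are admissible, and fix $\tau,\tau'$ inside $J$. By Eq.~(\ref{G}) and reflection, $(H_1-H_2)/s^2$ is bounded and holomorphic on $\Re s\ge2$. By Eq.~(\ref{small}) it decays exponentially in both directions along the line $\Re s=2$. A bounded holomorphic function with this property vanishes identically, because its logarithmic integral on the boundary diverges \cite{Koo}. Since $J$ is arbitrary, Statement II follows.

\paragraph{Continuation of the reflection kernel.}
For one admissible state define
\begin{equation}
g(s)=2sH(s;0,0)\,,\qquad g_1(s)=s\,\frac{d}{d\tau}H(s;\tau,\tau)\Big|_{\tau=0}\,.
\end{equation}
Any solution obeys $y'(0)=[y(\tau)-y(0)y_c(\tau)]/S(s^2;\tau,0)$, where $y_c$ is the solution with $y_c(0)=1$, $y_c'(0)=0$. We apply this to $H(s;\cdot,0)$. Choosing $\tau$ so that the denominator is nonzero, we see that $g_1$ is holomorphic. Choosing $\tau=1/|s|$ for large $|s|$, we get $g_1=O(|s|^4)$ for $\Re s\ge2$, $|\Im s|\le1$.

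The same quantities formed with $-iG_J$ in place of $H$ are
\begin{equation}
g_J=\frac{2is}{M_+-M_-}=1+O(|s|^{-2})\,,\qquad g_{1J}=\frac{g_J}{2}(M_++M_-)=O(|s|^{-1})\,,
\end{equation}
and they satisfy $M_+=(is+g_{1J})/g_J$. In the domain of Eq.~(\ref{small}), both $g-g_J$ and $g_1-g_{1J}$ are $O(|s|^4e^{-2d\Im s})$. Using also the reflection symmetry, we find that $s^2(g-1)$ and $sg_1$ are polynomially bounded on $\Re s\ge2$ and bounded on $\Re s=2$. By the Phragm\'en-Lindel\"of theorem they are bounded on this half-plane. Hence $M_0=(is+g_1)/g$ equals $is+O(|s|^{-1})$ there, for large $|s|$.

For a sufficiently large $c$, the functions
\begin{equation}
r=\frac{is-M_+}{is+M_+}\,,\qquad r_0=\frac{is-M_0}{is+M_0}
\end{equation}
are thus holomorphic and $O(|s|^{-2})$ on $\Im s\ge c$ and on $\Re s\ge c$, respectively. On the common quadrant, $r-r_0=O(|s|^4e^{-2d\Im s})$. The kernel
\begin{equation}
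B(t)=\frac1{2\pi}\int_{ic-\infty}^{ic+\infty}ds\,r(s)e^{-ist}
\end{equation}
is continuous and vanishes for $t\le0$, and $r(s)=\int_0^\infty dt\,B(t)e^{ist}$ for $\Im s>c$. Since $r(-s^*)=r(s)^*$, we have $B=b+b^*$, where $b$ is the part of the integral with $\Re s>0$.

Fix $0\le t<2d$. On the common quadrant, $s^2(r-r_0)e^{-ist}$ is polynomially bounded, and it is bounded on both edges. It is therefore bounded throughout. Also, $s^2r_0e^{-ist}$ is bounded for $\Re s\ge c$, $\Im s\le c$. We may thus turn the contour of $r-r_0$ upwards and that of $r_0$ downwards:
\begin{align}
2\pi b(t)={}&\int_{ic}^{c+ic}ds\,r\,e^{-ist}+\int_{c+ic}^{c+i\infty}ds\,(r-r_0)e^{-ist}\nonumber\\
&+\int_{c+ic}^{c-i\infty}ds\,r_0\,e^{-ist}\,.
\end{align}
On the line $\Re s=c$ we have $|e^{-ist}|=e^{c\Im t+\Im s\Re t}$. All three integrals therefore converge locally uniformly for complex $t$ with $0\le\Re t<2d$. It follows that $B(t)=b(t)+b(t^*)^*$ extends continuously to this strip and holomorphically to its interior.

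\paragraph{Continuation of the modes.}
Let $Y(s,\tau)$ be the solution with $Y=1$ and $Y'=is$ at $\tau=0$. By the transformation operator theorem (Ref.~\cite{Mar}, Sec.~1.2), there is a continuous kernel $N$, independent of $s$, such that
\begin{equation}\label{trans}
Y(s,\tau)=e^{is\tau}+\int_{-\tau}^\tau dt\,N(\tau,t)e^{ist}\,,\qquad0\le\tau\le d\,.
\end{equation}
Comparing the Cauchy data at $\tau=0$ and using Eq.~(\ref{psi}), we find for $\Im s>c$
\begin{equation}
Y(s,\tau)+r(s)Y(-s,\tau)=(1+r)\frac{\psi_+(\tau)}{\psi_+(0)}=e^{is\tau}\left[1+O(|s|^{-1})\right].
\end{equation}
The left-hand side has the form $e^{is\tau}+\int_{-\tau}^\infty dt\,\Phi(t)e^{ist}$. By Plancherel's theorem on the line $\Im s=c'$, the integral $\int dt\,|\Phi(t)|^2e^{2c'(\tau-t)}$ stays bounded as $c'\to\infty$. Hence $\Phi(t)=0$ for $t<\tau$. Written out, this is the Marchenko equation
\begin{equation}
N(\tau,t)+B(\tau+t)+\int_{-t}^\tau dt'\,B(t+t')N(\tau,t')=0\,,\qquad|t|<\tau\,.
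\end{equation}
With $z=\tau$ and $N_z(v)=N(z,zv)$ it becomes an equation in $L^2(-1,1)$,
\begin{equation}\label{Fred}
N_z(v)+z\int_{-v}^1dv'\,B\big(z(v+v')\big)N_z(v')=-B\big(z(1+v)\big)\,.
\end{equation}

By the previous step, Eq.~(\ref{Fred}) makes sense for all complex $z$ with $0<\Re z<d$. Its right-hand side and its Hilbert-Schmidt operator $T_z$ are holomorphic in $z$, and $\|T_z\|<1$ for small positive $z$. The analytic Fredholm theorem (Ref.~\cite{RS}, Theorem VI.14) then says that $(1+T_z)^{-1}$ is meromorphic on this strip. Consequently
\begin{equation}
Y(s,z)=e^{isz}+z\int_{-1}^1dv\,N_z(v)e^{iszv}
\end{equation}
is meromorphic there, and so is $\partial_sY$. It agrees with (\ref{trans}) at the real points where $1+T_z$ is invertible, and by continuity on all of $(0,d)$.

A basis of solutions is given by $Y(\pm s,\cdot)$ if $s\ne0$, and by $Y$ and $\partial_sY$ if $s=0$. Thus every solution is meromorphic on the vertical strip over the open right half of $J$. As $J$ varies, these strips cover $\Re z\in I$, and the continuations agree on the overlaps because they agree on the real axis. This proves Statement III.

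\medskip
Condition (M) is easily tested. A meromorphic solution starts with an integer power $(z-z_0)^j$, so a double pole of $V$ must have the coefficient $j(j-1)$. A simple pole is impossible, since it produces a logarithm.

As a first example, take $a^2=(\omega\tau)^{-2}[1+\epsilon/(1+(\tau-1)^2)]$ with $\epsilon>0$, $\xi=\frac16$ and $m>0$. Condition (A) holds, but $V$ has simple poles at $1\pm i$. No state is admissible, however small the deformation of the de Sitter metric.

As a second example, take the universe with dust and a cosmological constant, $(da/dt_c)^2=\Omega a+\omega^2a^4$. Here $1/a=4\wp(t_c)/\Omega$, where the Weierstrass function has $g_2=0$. The history is $0<t_c<T$, with $T$ the first positive zero of $\wp$. Since $\wp(e^{i\pi/3}t_c)=e^{-2i\pi/3}\wp(t_c)$, the scale factor also has a pole at $e^{i\pi/3}T$, inside the strip. There $V$ has a double pole with the coefficient $2-12\xi-m^2/\omega^2$. A minimally coupled massive field with $m^2\ne2\omega^2$ therefore has no admissible state on this whole universe.

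\section{Compton effect in SQED}

We return to the Bunch-Davies vacuum on a background obeying (A) and (M), and consider scalar quantum electrodynamics (SQED) in the Coulomb gauge. In terms of $\chi=a\phi$, the part of the interaction that contributes to the tree-level Compton amplitude is
\begin{equation}
{\cal L}_{int}=-ie\zeta\,{\bf A}\cdot\left[\chi^\dagger\nabla\chi-(\nabla\chi^\dagger)\chi\right]-e^2\zeta^2{\bf A}^2\chi^\dagger\chi\,.
\end{equation}
The real switching function $\zeta(\tau)$ is smooth and has compact support, so that all the time integrals converge. By conformal invariance the photon modes are $(2\pi)^{-3/2}(2k)^{-1/2}e^{ik\tau+i{\bf k}\cdot{\bf x}}\boldsymbol\varepsilon$, with ${\bf k}\cdot\boldsymbol\varepsilon=0$.

For the process $({\bf p}_1,{\bf k}_1)\to({\bf p}_2,{\bf k}_2)$ we put
\begin{equation}
w_j=\zeta f(p_j,\tau)e^{ik_j\tau}\,,\qquad\tilde w_j=\zeta f(p_j,\tau)e^{-ik_{3-j}\tau}\,,\qquad j=1,2\,.
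\end{equation}
Let $\langle\,,\rangle$ be the scalar product of $L^2(d\tau)$, and $\Delta_q$ the operator with the kernel $\Delta(q;\tau,\tau')$. For nonzero internal momenta, the two exchange diagrams and the contact diagram sum to
\begin{align}
{\cal A}={}&-\frac{ie^2\,\delta^3({\bf p}_1+{\bf k}_1-{\bf p}_2-{\bf k}_2)}{(2\pi)^3\sqrt{p_1p_2k_1k_2}}
\Big[({\bf p}_1\cdot\boldsymbol\varepsilon_1)({\bf p}_2\cdot\boldsymbol\varepsilon_2^*)\langle w_2,\Delta_{|{\bf p}_1+{\bf k}_1|}w_1\rangle\nonumber\\
&+({\bf p}_1\cdot\boldsymbol\varepsilon_2^*)({\bf p}_2\cdot\boldsymbol\varepsilon_1)\langle\tilde w_2,\Delta_{|{\bf p}_1-{\bf k}_2|}\tilde w_1\rangle
+\tfrac12\,\boldsymbol\varepsilon_1\cdot\boldsymbol\varepsilon_2^*\,\langle w_2,w_1\rangle\Big].
\end{align}
With the vertex functions ${\cal V}_j(s)=\int d\tau\,w_j(\tau)f(-s,\tau)$, Eq.~(\ref{main}) gives
\begin{align}
\langle w_2,\Delta_qw_1\rangle={}&\int_{|s|>\eta}\frac{ds}{2\pi}\,\frac{{\cal V}_2(s)^*{\cal V}_1(s)}{s^2-q^2+i0}\nonumber\\
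&-\int_\eta^\infty d\kappa\,\sigma(\kappa)\frac{{\cal V}_2(-i\kappa)^*{\cal V}_1(-i\kappa)}{\kappa^2+q^2}+\langle w_2,\Delta_q^{\rm arc}w_1\rangle\,,\label{Comp}
\end{align}
and likewise for the $\tilde w_j$. Here $\Delta^{\rm arc}$ is the last term of Eq.~(\ref{main}), whose integrand also splits into products of one-vertex integrals. No nested time integral remains, in particular on any of the universes (\ref{family}).

For a de Sitter field with $\mu=i\nu$ we can let $\eta\to0$ and drop the arc. The first integral is then of the type found in Ref.~\cite{CC}, while the second one is absent there. In forward scattering, $w_1=w_2\ne0$, this second term is strictly negative. Indeed, if ${\cal V}_1$ vanished on the negative imaginary axis, it would vanish on the lower half-plane and on the real axis. Eq.~(\ref{dS}) would give $\Delta_qw_1=0$, and hence $w_1=0$, because $\Delta_q$ is a Green operator. The same argument applies to the crossed diagram. Both diagrams then carry the factor $|{\bf p}_1\cdot\boldsymbol\varepsilon_1|^2$, so their evanescent contributions cannot cancel each other.

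\section{Concluding remarks}

The existence of a representation with one Feynman denominator is governed by the behavior of the background in complex conformal time. It requires neither de Sitter symmetry nor solvable modes. When the representation exists it singles out one propagator, which under condition (A) is the Bunch-Davies one and is given by Eq.~(\ref{main}).

The proofs use only the form of Eq.~(\ref{mode}). They therefore apply in any dimension, and also to tensor or curvature perturbations with unit sound speed, after inserting the appropriate $V$.

When (A) fails, we have shown that (M) is necessary, but we do not claim that it is sufficient. The removal of the switching function and the renormalization of loop diagrams are separate problems, which we have not treated.

\appendix

\subsection*{Appendix A: Estimates of the mode functions}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

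Let $L$ be a ray $z+e^{i\theta}[0,\infty)$ with $\|V\|_L=\int_L|V||dz|<\infty$, and let $s\ne0$ satisfy $\Im(se^{i\theta})\ge0$. The function $e^{isz}h(z)$ solves Eq.~(\ref{mode}) if
\begin{equation}\label{Volt}
h(z)=1+\int_Ldz'\,\frac{e^{2is(z'-z)}-1}{2is}\,V(z')h(z')\,.
\end{equation}
The kernel is bounded by $1/|s|$, so the $n$th term of the iteration is bounded by $(\|V\|_L/|s|)^n/n!$. Using also $h'=-\int_Ldz'\,e^{2is(z'-z)}Vh$, we obtain
\begin{equation}\label{hb}
|h-1|\le e^{\|V\|_L/|s|}-1\,,\qquad|h'|\le\|V\|_L\,e^{\|V\|_L/|s|}\,.
\end{equation}
The sum is continuous in $s$ on the allowed half-plane and holomorphic in its interior. The choice $\theta=0$ gives the Jost solution, and $\theta=\pi/2$ gives the solution on $U$, which is holomorphic in $z$ by locally uniform convergence.

If $s$ is in the closed first quadrant and $\Re z>R+1$, all the rays with $0\le\theta\le\pi/2$ are allowed. By induction, each term of the iteration is holomorphic and bounded in this half-plane of $z$. An arc of large radius $\Lambda$ contributes $O(\Lambda^{-\gamma})$ by (A). Cauchy's theorem thus shows that the series for $\theta=0$ and $\theta=\pi/2$ agree term by term.

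Taking $\theta=0$ and setting $V=0$ outside $J$, we obtain $\psi_+$, with $h=1+O(|s|^{-1})$. Inserting this in the formula for $h'$ and integrating the leading term by parts gives $h'=O(|s|^{-1})$. This proves Eq.~(\ref{psi}) for $\psi_+$, and the reflection $\tau\to-\tau$ gives it for $\psi_-$.

Finally, let $|s|\ge1$ and let $\tau,\tau'$ range over a compact interval. Variation of constants and Gronwall's inequality give, for every solution $y$,
\begin{align}
|y(\tau)|+\frac{|y'(\tau)|}{|s|}&\le{\rm const}\;e^{|\Im s||\tau-\tau'|}\left(|y(\tau')|+\frac{|y'(\tau')|}{|s|}\right),\label{Gr}\\
S(s^2;\tau,\tau')&=\frac{\sin s(\tau-\tau')}{s}+O\left(|s|^{-2}e^{|\Im s||\tau-\tau'|}\right).\label{Sas}
\end{align}

\subsection*{Appendix B: Modified Bessel functions}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

The asymptotic form $K_\mu(z)\sim\sqrt{\pi/2z}\,e^{-z}$ identifies the Jost solution (\ref{fdS}), where $\arg(-is)=\arg s-\pi/2$. For $x>0$ and real or imaginary $\mu$, the function $K_\mu(x)$ is real, and the two values $K_\mu(xe^{\pm i\pi})$ are complex conjugates. They are given by \cite{NIST}
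\begin{equation}
K_\mu(xe^{\pm i\pi})=e^{\mp i\pi\mu}K_\mu(x)\mp i\pi I_\mu(x)\,,
\end{equation}
so their real part is $\cos(\pi\mu)K_\mu(x)$. Since $f(-i\kappa,\tau)=-i\sqrt{2\kappa\tau/\pi}\,K_\mu(\kappa\tau e^{-i\pi})$, Eq.~(\ref{sigma}) gives $\sigma=\cos(\pi\mu)/\pi$.

For $s\to0$ we have $f(\pm s,\tau)=O(|s|^{1/2-|\Re\mu|}|\ln|s||)$. If $|\Re\mu|<1$, the first two integrals of Eq.~(\ref{main}) converge at the origin, and the arc term is $O(\eta^{2-2|\Re\mu|}\ln^2\eta)$, which tends to zero.

\end{document}
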